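\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pmax}{\underline{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[The recombination equation for arbitrary rates]
{The general recombination equation \\[2mm]
and its solution for arbitrary rates}
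\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The deterministic recombination equation for $n$ sites has a known
  recursive solution by pure exponentials when its decay rates are
  distinct. We remove this hypothesis and determine the solution in
  closed form. Each exponential acquires a single polynomial factor,
  which is an explicit sum over hierarchies. This yields the minimal
  polynomial of the generator of the partitioning process. Its Jordan
  blocks have size at most $\lfloor n/2 \rfloor$, and this size is
  attained, for every $n$, with two parents. We also identify the
  hyperplanes in parameter space on which pure exponentials fail. For
  positive recombination rates, the decay rates alone decide about
  this failure if and only if $n\leqslant 7$.
\end{abstract}

\maketitle

\section{Introduction}

Sexual reproduction keeps reshuffling the genetic material of a
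population. A gamete carries a sequence of letters at the sites in
$S=\{1,\dots,n\}$. As a result of crossovers, it inherits some of these
letters from one parental sequence and the others from a second one.
Which sites travel together is recorded by a partition $\cA$ of $S$.
If the population is large enough for random fluctuations to be
ignored, its type distribution $\omega_t$ obeys the
\emph{recombination equation}
\begin{equation}\label{eq:reco}
  \dot{\omega}_t \, = \sum_{\cA} \varrho(\cA)\,
  \bigl( R_{\cA}(\omega_t) - \omega_t \bigr).
\end{equation}
Here, $\varrho(\cA)\geqslant 0$ is the rate at which the pattern $\cA$
occurs, and $R_{\cA}(\omega)$ is the product of the marginals of
$\omega$ on the parts of $\cA$. Biology calls for partitions into two
parts. We admit any number of parts, and keep track of the two-parent
case along the way.

The analysis of such systems began in discrete time, with Geiringer
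\cite{Gei} and Bennett \cite{Ben}, and was carried further by Lyubich
\cite{Lyu} and Dawson \cite{Daw}. In continuous time, single
crossovers lead to an explicit solution by M\"obius inversion
\cite{BB03}. The general equation was treated by Baake, Baake and
Salamat \cite{BBS}. They write $\omega_t$ as a mixture of the measures
$R_{\cA}(\omega_0)$ with weights $a_t(\cA)$, and attach a decay rate
$\psi(\cB)$ to each partition. Their main result \cite[Thm.~4]{BBS}
states that, \emph{if all decay rates are distinct}, then
\begin{equation}\label{eq:old}
  a_t(\cA) \, = \sum_{\cB\succcurlyeq\cA} \theta(\cA,\cB)\,
  \ee^{-\psi(\cB) t},
\end{equation}
where the sum is over the coarsenings of $\cA$ and $\theta$ is given by
a recursion over all subsystems. The formula extends to all rates for
which no denominator of the recursion vanishes. For the other rates,
\cite[Sec.~9]{BBS} explains how powers of $t$ can enter.

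Several advances followed. Baake and Shamsara \cite{BSh} worked out
the degenerate cases for interval partitions of up to five sites. There,
and by a direct route in \cite{BB16}, it was shown that $a_t$ is a row
of $\ee^{tQ}$ for all rates, where $Q$ generates an ancestral
partitioning process; see \cite{BB21} for a survey. Letter and
Mart\'{\i}nez \cite{LM}, extending a method of Baake and Esser
\cite{BE}, expressed the law of this process as a sum over
fragmentation trees. Recently, Baake, Baake and Sumner \cite{BBSu}
studied the Lie algebra spanned by the generators, together with
invariant subspaces and the embedding problem. Thus, a matrix solution
for all rates is known, and so is a non-recursive expression. To the
best of our knowledge, however, it has remained open for general $n$
which functions of time actually occur. Which degeneracies produce
powers of $t$, which powers are these, and how large can they be?

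We answer these questions. For \emph{all} rates, we obtain
\[
  a_t(\cA) \, = \sum_{\cB\succcurlyeq\cA} g(\cA,\cB)\,
  p_{\cB^{\circ}}(t)\, \ee^{-\psi(\cB) t},
\]
with an explicit invertible matrix $g$ and one explicit polynomial per
mode, which depends only on the family $\cB^{\circ}$ of non-singleton
parts of $\cB$ (Theorem~\ref{thm:main}). As $g$ is invertible, nothing
can cancel between the modes. We can therefore read off the largest
Jordan block of $Q$ for each eigenvalue, and find that no power beyond
$t^{\lfloor n/2\rfloor-1}$ ever appears (Theorem~\ref{thm:jordan}). This
bound is optimal for each $n$, even with two parents
(Theorem~\ref{thm:sharp}). Moreover, we single out the degeneracies
that are true singularities (Theorem~\ref{thm:planes}). For positive
rates and up to seven sites, each of them forces a power of $t$; from
eight sites on, there are exceptions (Theorem~\ref{thm:seven}).

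Some of the ideas have older roots. That a vanishing divisor produces
a power of $t$ is the resonance mechanism of Poincar\'e--Dulac theory,
where sums over trees are familiar from the work of \'Ecalle; see
\cite{FMS}. Transformations of product form underlie the principal
components of Bennett and Dawson \cite{Ben,Daw}, and the special role
of singletons echoes the use of central moments in multilocus genetics
\cite{BT}. \smallskip

We start, in Section~\ref{sec:prelim}, with the notation and with the
appropriate notion of resonance. The solution is derived in
Section~\ref{sec:solution}, and its degrees are analysed in
Section~\ref{sec:degrees}. Section~\ref{sec:singular} locates the
singular parameters, while Section~\ref{sec:further} returns to the
generic and the linear case. The Appendix deals with discrete time. In
continuous time, the only earlier results that enter our proofs are
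those collected in Proposition~\ref{prop:known}.

\section{Partitions, rates and resonances}\label{sec:prelim}

Let $n\geqslant 2$. For $\varnothing\ne U\subseteq S$, let $\PP(U)$ be
the lattice of partitions of $U$, where $\cA\preccurlyeq\cB$ means that
$\cA$ refines $\cB$. Its maximal element is $\pmax=\{U\}$. We write
$\PP_2(S)$ for the set of partitions of $S$ into two parts, and
$B(n)=|\PP(S)|$ for the Bell number. The restriction of $\cA$ to $U$ is
$\cA|_U$, and $\cA$ \emph{splits} $U$ if $\cA|_U\ne\{U\}$.

Since $\varrho(\pmax)$ has no effect on Eq.~\eqref{eq:reco}, we set it
to $0$. The rate vectors then form the cone
$\KK=\RR_{\geqslant 0}^{\PP(S)\setminus\{\pmax\}}$, and those supported
on $\PP_2(S)$ form the \emph{two-parent cone} $\KK_2$. The
\emph{marginal} of a function $f$ on $\PP(S)$ is the function
$f^U(\cA)=\sum_{\cD:\,\cD|_U=\cA} f(\cD)$ on $\PP(U)$. For a non-empty
set $U$, and for a family $\cF$ of disjoint non-empty sets, the
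\emph{decay rates} are
\[
  \psi(U) \, := \sum_{\sigma \text{ splits } U} \varrho(\sigma)
  \qquad\text{and}\qquad
  \psi(\cF) \, := \sum_{F\in\cF}\psi(F).
\]
Note that $\psi(U)=0$ if $U$ is a singleton.

The \emph{partitioning process} is the Markov chain on $\PP(S)$ in
which each part $C$ of the current state is replaced by
$\cD\in\PP(C)\setminus\{\pmax\}$ at rate $\varrho^C(\cD)$. Its
generator $Q$ is triangular, with diagonal entries $-\psi(\cC)$. Put
$a_t(\cA):=(\ee^{tQ})_{\pmax\,\cA}$. We take the following from
\cite[Thm.~1, Prop.~7 and Sec.~6]{BBS}; see also
\cite[Thms.~1 and 2]{BB16}.

\begin{prop}\label{prop:known}
  Let $\varrho\in\KK$, and let $\omega_0$ be a regular Borel
  probability measure on a product $X_1\times\dots\times X_n$ of
  locally compact spaces. Then, the unique solution of
  Eq.~\eqref{eq:reco} is
  $\omega_t=\sum_{\cA\in\PP(S)} a_t(\cA) R_{\cA}(\omega_0)$. For
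  $\varnothing\ne U\subseteq S$ and $\cA\in\PP(U)$, the marginals of
  $a_t$ satisfy $a^U_0(\cA)=\delta_{\cA,\pmax}$ and
  \begin{equation}\label{eq:marg}
    \dot{a}^U_t(\cA) \, = \, -\psi(U)\, a^U_t(\cA) \, +
    \sum_{\cC:\,\cA\preccurlyeq\cC\prec\pmax} \varrho^U(\cC)
    \prod_{C\in\cC} a^C_t(\cA|_C).
  \end{equation}
  Moreover, $(\ee^{tQ})_{\cC\cA}=\prod_{C\in\cC}a^C_t(\cA|_C)$ for
  $\cA\preccurlyeq\cC$, and all other entries vanish. \qed
\end{prop}

It will pay off to discard singleton parts from the start. A
\emph{core} is a (possibly empty) family $\cF$ of disjoint subsets of
$S$ with at least two elements each. Its \emph{support} $\supp\cF$ is
the union of its members, and we write
$\cF_C:=\{F\in\cF \mid F\subseteq C\}$ for $C\subseteq S$. The
non-singleton parts of $\cB\in\PP(S)$ form a core $\cB^{\circ}$, with
$\psi(\cB^{\circ})=\psi(\cB)$, and $\cB\mapsto\cB^{\circ}$ is a
bijection between partitions and cores. A core is \emph{composite} if
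it has at least two members. In this case, we define
\[
  \varrho[\cF] \, := \, \varrho^{\,\supp\cF}(\cF)
  \qquad\text{and}\qquad
  \varDelta(\cF) \, := \, \psi(\supp\cF)-\psi(\cF),
\]
and call $\cF$ \emph{resonant} if $\varDelta(\cF)=0$. Both quantities
are linear forms in $\varrho$. By counting, as in \cite[Sec.~3]{BSh},
the coefficient of $\varrho(\sigma)$ in $\varDelta(\cF)$ is
\begin{equation}\label{eq:coeff}
  \begin{cases}
    1, & \text{if $\sigma$ splits $\supp\cF$, but no member of $\cF$},\\
    1-k, & \text{if $\sigma$ splits exactly $k\geqslant 1$ members of $\cF$},\\
    0, & \text{if $\sigma$ does not split $\supp\cF$}.
  \end{cases}
\end{equation}
We shall need two independence properties of these forms.

\begin{lemma}\label{lem:coord}
  The forms $\psi(U)$ with $|U|\geqslant 2$, together with the forms
  $\varrho[\cF]$ for the composite cores $\cF$, are linear coordinates
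  on $\RR^{\PP(S)\setminus\{\pmax\}}$.
\end{lemma}

\begin{proof}
  There is one form per non-empty core, hence $B(n)-1$ in total.
  Suppose that all of them vanish at a real vector $\varrho$. Then, we
  also have $\sum_{\cA}\varrho(\cA)=\psi(S)=0$ and
  $\varrho^U(\{U\})=\psi(S)-\psi(U)=0$. So, for each $\cB\in\PP(S)$, the
  sum of the $\varrho(\cA)$ over all $\cA$ that restrict to
  $\cB^{\circ}$ on $\supp\cB^{\circ}$ is zero (the condition being void
  if $\cB^{\circ}=\varnothing$). This sum consists of $\varrho(\cB)$
  and terms with $\cA\succ\cB$. Induction from coarse to fine
  partitions gives $\varrho=0$.
\end{proof}

\begin{lemma}\label{lem:distinct}
  Each form $\varDelta(\cF)$ takes both signs on $\KK_2$, and no two
  of them are proportional on $\KK_2$.
\end{lemma}

\begin{proof}
  Let $\varPi^{+}(\cF)$ and $\varPi^{-}(\cF)$ be the sets of those
  $\sigma\in\PP_2(S)$ whose coefficient in Eq.~\eqref{eq:coeff} is
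  positive and negative, respectively. Two distinct sites are separated
  by some element of $\varPi^{+}(\cF)$ if and only if they do not lie in
  a common member of $\cF$. In contrast, any two distinct sites are
  separated by some element of $\varPi^{-}(\cF)$. Indeed, join them by
  an edge, and add one edge within each of two members of $\cF$. The
  resulting graph is a forest, and thus bipartite.

  It follows that both sets are non-empty, that $\varPi^{+}(\cF)$
  determines $\cF$, and that $\varPi^{+}(\cF)\ne\varPi^{-}(\cF')$ for
  all composite cores $\cF'$. This implies the claims.
\end{proof}

\section{General case: Closed solution}\label{sec:solution}

Our aim is to find combinations of the $a_t(\cA)$ that contain only
one exponential each. The basic step is to solve $\dot{u}+\alpha u=f$,
with $\alpha\in\RR$, within the polynomials in $t$. Let $J_\alpha f$ be
the polynomial solution, which is unique for $\alpha\ne 0$, and is
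normalised by $u(0)=0$ for $\alpha=0$. Explicitly,
$J_\alpha t^k=\sum_{j} c_\alpha(j,k)\,t^j$ with
\[
  c_\alpha(j,k) \, = \, \begin{cases}
    \dfrac{(-1)^{k-j}\,k!}{j!\;\alpha^{k-j+1}}, &
       \text{if $\alpha\ne0$ and $0\leqslant j\leqslant k$},\\[3mm]
    \dfrac{1}{k+1}, & \text{if $\alpha=0$ and $j=k+1$},\\[2mm]
    0, & \text{otherwise}.
  \end{cases}
\]
On non-zero polynomials, $J_\alpha$ preserves the degree if
$\alpha\ne0$, and raises it by one if $\alpha=0$. For
$\alpha\geqslant0$, it preserves the sign of the leading coefficient.

Let $\cF$ be a composite core. A set of subfamilies of $\cF$ is
\emph{laminar} if any two of them are nested or disjoint. A
\emph{hierarchy} on $\cF$ is a laminar set $T$ of composite subfamilies,
called \emph{nodes}, with $\cF\in T$. The \emph{children} of a node
$\cG$ are the maximal nodes properly contained in it. Its
\emph{branches} are its children together with the one-element
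subfamilies of $\cG$ that lie in no child. The supports of the branches
form a composite core, denoted by $\cG/T$, with the same support as
$\cG$. One has $|T|\leqslant|\cF|-1$. By repeatedly uniting two
branches, $T$ can be extended to a \emph{binary} hierarchy, in which
each node has two branches.

To each hierarchy, we assign a weight and a polynomial,
\begin{equation}\label{eq:wq}
  w(T) \, := \prod_{\cG\in T}\varrho[\cG/T], \qquad
  q_T(t) \, := \sum_{k:\,T\to\NN_0} t^{\,k(\cF)} \prod_{\cG\in T}
  c_{\varDelta(\cG)}\bigl(k(\cG),k^{-}(\cG)\bigr),
\end{equation}
where $k^{-}(\cG)$ is the sum of the values of $k$ on the children of
$\cG$. Only finitely many terms are non-zero. The \emph{mode
polynomial} of a core $\cF$ is now defined as
\begin{equation}\label{eq:p}
  p_{\cF} \, := \sum_{T \text{ hierarchy on } \cF} w(T)\,q_T
  \quad\text{if $|\cF|\geqslant2$}, \qquad
  p_{\cF} \, := \, 1 \quad\text{if $|\cF|\leqslant1$}.
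\end{equation}
No condition on the rates is needed for this.

\begin{lemma}\label{lem:p}
  Let $\cF$ be a composite core with support $U$. For each hierarchy
  $T$ on $\cF$, the polynomial $q_T$ is non-zero, and its degree is the
  number of resonant nodes of $T$. Its leading coefficient is positive
  if $\varDelta\geqslant0$ on $T$. Moreover,
  \begin{equation}\label{eq:rec}
    p_{\cF} \, = \, J_{\varDelta(\cF)} f_{\cF},
    \qquad\text{where}\qquad
    f_{\cF} \, := \sum_{\substack{\cC\in\PP(U)\\
      \cF\preccurlyeq\cC\prec\pmax}} \varrho^U(\cC)
    \prod_{C\in\cC}p_{\cF_C}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $T_1,\dots,T_\ell$, with $\ell\geqslant0$, be the hierarchies
  induced by $T$ on the children of $\cF$. Eq.~\eqref{eq:wq} gives
  $q_T=J_{\varDelta(\cF)}\prod_i q_{T_i}$, so the claims on $q_T$ follow
  by induction. Next, specifying $T$ amounts to specifying the
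  partition $\cC=\cF/T$ of $U$, with $\cF\preccurlyeq\cC\prec\pmax$,
  together with a hierarchy on each of those $\cF_C$, $C\in\cC$, that
  are composite. Since $w(T)=\varrho^U(\cC)\prod_i w(T_i)$, summation
  over $T$ yields Eq.~\eqref{eq:rec}.
\end{proof}

For a core $\cF$ and a partition $\cA$ of a set that contains
$\supp\cF$, let
\begin{equation}\label{eq:h}
  h(\cF,\cA) \, := \, \begin{cases}
    \prod_{A\in\cA}p_{\cF_A}(0), &
      \text{if $\cA$ splits no member of $\cF$},\\
    0, & \text{otherwise}.
  \end{cases}
\end{equation}
These are the weights that isolate a single mode.

\begin{prop}\label{prop:mode}
  For each core $\cF$ and each non-empty set $V$ with
  $\supp\cF\subseteq V\subseteq S$, one has
  \[
    \sum_{\cA\in\PP(V)} h(\cF,\cA)\,a^V_t(\cA) \, = \,
    p_{\cF}(t)\,\ee^{-\psi(\cF)t}.
  \]
\end{prop}

\begin{proof}
  For $\cF=\varnothing$, both sides equal $1$. Otherwise, let
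  $U=\supp\cF$. Since $p_{\varnothing}=1$, the number $h(\cF,\cA)$
  depends on $\cA$ only through $\cA|_U$. Consequently, the left-hand
  side is the same for all $V$. We call it $b_t(\cF)$, and compute it
  with $V=U$. In particular, $b_0(\cF)=p_{\cF}(0)$.

  If $\cF=\{U\}$, Eq.~\eqref{eq:marg} gives
  $b_t(\cF)=a^U_t(\pmax)=\ee^{-\psi(U)t}$, as required. Now, let $\cF$
  be composite, and assume the claim for all cores with fewer members.
  For $\cA\preccurlyeq\cC$ in $\PP(U)$, we have
  $h(\cF,\cA)=\prod_{C\in\cC}h(\cF_C,\cA|_C)$ if $\cF\preccurlyeq\cC$,
  and $h(\cF,\cA)=0$ otherwise. Multiplying Eq.~\eqref{eq:marg} by
  $h(\cF,\cA)$ and summing over $\cA$, we thus find
  \[
    \dot{b}_t(\cF)+\psi(U)\,b_t(\cF) \, =
    \sum_{\cC:\,\cF\preccurlyeq\cC\prec\pmax}\varrho^U(\cC)
    \prod_{C\in\cC}b_t(\cF_C) \, = \, f_{\cF}(t)\,\ee^{-\psi(\cF)t},
  \]
  where the last step uses the induction hypothesis and
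  $\sum_{C\in\cC}\psi(\cF_C)=\psi(\cF)$. By Eq.~\eqref{eq:rec}, we have
  $\dot{p}_{\cF}+\varDelta(\cF)\,p_{\cF}=f_{\cF}$. Hence,
  $p_{\cF}(t)\,\ee^{-\psi(\cF)t}$ solves the same linear ODE with the
  same initial value.
\end{proof}

For $\cA,\cB\in\PP(S)$, write $h(\cB,\cA):=h(\cB^{\circ},\cA)$. This
vanishes unless $\cB\preccurlyeq\cA$, and $h(\cB,\cB)=1$ because each
factor in Eq.~\eqref{eq:h} is then $1$. So, $h$ is a unitriangular
matrix, \emph{whatever the rates are}. The finite Neumann series gives
its inverse as
\begin{equation}\label{eq:g}
  g(\cA,\cB) \, = \sum_{\ell\geqslant0}\,(-1)^{\ell}
  \sum_{\cA=\cA_0\prec\cA_1\prec\dots\prec\cA_\ell=\cB}\;
  \prod_{i=1}^{\ell}h(\cA_{i-1},\cA_i).
\end{equation}
Applying $g$ to the identities of Proposition~\ref{prop:mode} for
$V=S$, we arrive at the solution.

\begin{theorem}\label{thm:main}
  Let $\varrho\in\KK$ be arbitrary, and let $p$ and $g$ be given by
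  Eqs.~\eqref{eq:p} and \eqref{eq:g}. Then, for all $\cA\in\PP(S)$ and
  $t\geqslant0$, one has
  \[
    a_t(\cA) \, = \sum_{\cB\succcurlyeq\cA}g(\cA,\cB)\,
    p_{\cB^{\circ}}(t)\,\ee^{-\psi(\cB)t}.
  \]
  For any $\omega_0$ as in Proposition~$\ref{prop:known}$, the solution
  of Eq.~\eqref{eq:reco} therefore reads
  \[
    \omega_t \, = \sum_{\cB\in\PP(S)}p_{\cB^{\circ}}(t)\,
    \ee^{-\psi(\cB)t}\sum_{\cA\preccurlyeq\cB}g(\cA,\cB)\,
    R_{\cA}(\omega_0),
  \]
  with no restriction on the decay rates. \qed
\end{theorem}

\begin{remark}\label{rem:two}
  If $|\cF|=2$, one has $p_{\cF}=\varrho[\cF]/\varDelta(\cF)$ off
  resonance, and $p_{\cF}=\varrho[\cF]\,t$ at resonance. Nothing else is
  needed for $n\leqslant5$, which covers the examples of \cite{BSh}. In
  general, the leaves of our hierarchies are the at most $n/2$ members
  of a core, while the trees of \cite{LM} have a leaf for every part of
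  a partition. \exend
\end{remark}

\section{General solution: Degrees and Jordan blocks}
\label{sec:degrees}

Let us now see which powers of $t$ are present. Define the
\emph{resonance order} $d(\cF)$ of a core $\cF$ as the largest
cardinality of a laminar set of resonant subfamilies of $\cF$. It
depends on the decay rates only. With the convention $\deg0=-\infty$,
Lemma~\ref{lem:p} gives
\begin{equation}\label{eq:deg}
  \deg p_{\cF} \, \leqslant \, d(\cF) \, \leqslant \,
  \max\bigl(|\cF|-1,0\bigr) \, \leqslant \, \lfloor n/2\rfloor-1.
\end{equation}
For $\cB\in\PP(S)$, with $\cF=\cB^{\circ}$, we also need the number
\[
  D(\cB) \, := \, \max_{\cC\succcurlyeq\cB}\;
  \sum_{C\in\cC}\deg p_{\cF_C}.
\]
The choice $\cC=\cB$ shows that $D(\cB)\geqslant0$. Since a union of
laminar sets on disjoint families is laminar, we have
$D(\cB)\leqslant d(\cB^{\circ})$.

\begin{theorem}\label{thm:jordan}
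  Let $\varrho\in\KK$, and let $\lambda$ be the decay rate of some
  partition of $S$. Then, the following statements hold.
  \begin{enumerate}
  \item The function $t^k\ee^{-\lambda t}$ occurs in some $a_t(\cA)$ if
    and only if $t^k$ occurs in some $p_{\cB^{\circ}}$ with
    $\psi(\cB)=\lambda$.
  \item The largest Jordan block of $Q$ for the eigenvalue $-\lambda$
    has size
    \[
      1+\max\{D(\cB)\mid\psi(\cB)=\lambda\} \, \leqslant \,
      \lfloor n/2\rfloor.
    \]
  \item The generator $Q$ is diagonalisable if and only if all mode
    polynomials are constant, and if and only if all $a_t(\cA)$ are
    linear combinations of pure exponentials.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:main}, the coefficient vector of
  $t^k\ee^{-\lambda t}$ in $a_t$ is the image under $g$ of its
  coefficient vector in
  $\bigl(p_{\cB^{\circ}}(t)\,\ee^{-\psi(\cB)t}\bigr)_{\cB}$. Since $g$ is
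  invertible, (1) follows.

  The vectors $v_{\cB}=\bigl(h(\cB,\cA)\bigr)_{\cA\in\PP(S)}$ form a
  basis of $\RR^{\PP(S)}$. Fix $\cB$ and put $\cF=\cB^{\circ}$. The
  entry of $\ee^{tQ}v_{\cB}$ at $\cC$ vanishes unless
  $\cC\succcurlyeq\cB$. In the latter case,
  Propositions~\ref{prop:known} and \ref{prop:mode} give
  \begin{equation}\label{eq:vec}
    \bigl(\ee^{tQ}v_{\cB}\bigr)(\cC) \, = \prod_{C\in\cC}\,
    \sum_{\cA\in\PP(C)}h(\cF_C,\cA)\,a^C_t(\cA) \, = \,
    \ee^{-\psi(\cB)t}\prod_{C\in\cC}p_{\cF_C}(t).
  \end{equation}
  So, $\ee^{t(Q+\psi(\cB))}v_{\cB}$ is a polynomial in $t$ of degree
  exactly $D(\cB)$. In other words, we have
  $(Q+\psi(\cB))^k v_{\cB}=0$ if and only if $k>D(\cB)$. Our basis thus
  consists of generalised eigenvectors, where $v_{\cB}$ has eigenvalue
  $-\psi(\cB)$ and height $D(\cB)+1$. Together with Eq.~\eqref{eq:deg},
  this proves (2). Claim (3) follows from (1) and (2), because all
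  $D(\cB)$ vanish precisely when all mode polynomials are constant.
\end{proof}

The first inequality in Eq.~\eqref{eq:deg} can be strict, since weights
may vanish and contributions of different hierarchies may cancel.
Nevertheless, the resonance order is the right bound in the following
strong sense.

\begin{theorem}\label{thm:sharp}
  The estimates in Eq.~\eqref{eq:deg} are attained as follows.
  \begin{enumerate}
  \item Fix a strictly positive vector in $\KK$, and consider the
    polytope of all $\varrho\in\KK$ with the same decay rates. For
    Lebesgue-almost every $\varrho$ in this polytope, one has
    $\deg p_{\cF}=d(\cF)$ for all cores $\cF$.
  \item Let $T$ be any hierarchy on any composite core $\cF$. Then,
    there is a $\varrho\in\KK_2$, positive on all of $\PP_2(S)$, such
    that the resonant subfamilies of $\cF$ are precisely the nodes of
    $T$, and $\deg p_{\cF}=|T|$.
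  \end{enumerate}
  In particular, for every $n\geqslant2$, the maximal size of a Jordan
  block of $Q$ is exactly $\lfloor n/2\rfloor$, both over $\KK$ and over
  $\KK_2$.
\end{theorem}

\begin{proof}
  (1) By Lemma~\ref{lem:coord}, the numbers $\varrho[\cE]$, with $\cE$
  composite, are coordinates on the polytope, and the latter has
  interior points in these coordinates. All $\varDelta(\cG)$, and hence
  all $q_T$, stay fixed on it. The weights $w(T)$ of the hierarchies on a
  composite core $\cF$ are distinct monomials in the coordinates, because
  the supports of the cores $\cG/T$ determine the nodes $\cG$. Some
  hierarchy has exactly $d(\cF)$ resonant nodes. By Lemma~\ref{lem:p},
  the coefficient of $t^{d(\cF)}$ in $p_{\cF}$ is thus a non-zero
  polynomial in the coordinates, which vanishes only on a null set.
  \smallskip

  (2) Call an ordering $F_1,\dots,F_m$ of $\cF$ \emph{admissible} if each
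  node of $T$ is an interval. Such orderings arise by arranging the
  branches of each node in any order. Fix some $\tau\in\PP_2(S)$ that
  splits all members of $\cF$. Given an admissible ordering, let
  $\sigma_j$, for $1\leqslant j<m$, consist of $F_1\cup\dots\cup F_j$ and
  its complement in $S$. Assign the rate $1$ to
  $\tau,\sigma_1,\dots,\sigma_{m-1}$, and $0$ to all other partitions. If
  a composite $\cG\subseteq\cF$ has first member $F_a$ and last member
  $F_b$, Eq.~\eqref{eq:coeff} gives
  \[
    \varDelta(\cG) \, = \, (b-a)-\bigl(|\cG|-1\bigr) \, \geqslant \, 0,
  \]
  with equality if and only if $\cG$ is an interval. Let $\varrho^{*}$ be
  the average of these rate vectors over all admissible orderings. All
  nodes of $T$ are resonant for $\varrho^{*}$.

  We claim that $\varDelta(\cG)>0$ at $\varrho^{*}$ for every other
  composite $\cG\subseteq\cF$. Let $\cH$ be the smallest node that
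  contains $\cG$, so $\cG$ meets at least two branches of $\cH$, and
  pick $F\in\cH\setminus\cG$. If the branch that contains $F$ is disjoint
  from $\cG$, place it between two branches that meet $\cG$. Otherwise,
  make $F$ the last element of its branch, and place another branch that
  meets $\cG$ behind it. Either way, we get an admissible ordering in
  which $\cG$ is not an interval, which proves the claim.

  To make all two-parent rates positive, fix one admissible ordering. On
  the variables $\varrho(\sigma_1),\dots,\varrho(\sigma_{m-1})$, the form
  $\varDelta(\cG)$ of a node $\cG=\{F_a,\dots,F_b\}$ restricts to
  $\sum_{a\leqslant j<b}\varrho(\sigma_j)$. An index $j$ at which two
  branches of $\cG$ meet occurs only for $\cG$ and for larger nodes, so
  these restrictions are linearly independent. We may thus add
  $\varepsilon>0$ to $\varrho^{*}$ on all of $\PP_2(S)$, and then restore
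  $\varDelta=0$ on $T$ by changing the positive rates of the $\sigma_j$
  by $O(\varepsilon)$. For small $\varepsilon$, all rates on $\PP_2(S)$
  are positive, and the strict inequalities $\varDelta(\cG)>0$ persist.

  By Lemma~\ref{lem:p}, each non-zero term in Eq.~\eqref{eq:p} now has a
  positive leading coefficient and degree at most $|T|$. Any binary
  hierarchy that extends $T$ has positive weight and contributes a term
  of degree $|T|$. This proves (2).
  \smallskip

  For the final claim with $n\geqslant4$, apply (2) to a binary hierarchy
  on $\lfloor n/2\rfloor$ disjoint pairs, and use
  Theorem~\ref{thm:jordan}. For $n\leqslant3$, that theorem suffices by
  itself.
\end{proof}

\begin{remark}
  Single crossovers never produce powers of $t$ \cite{BB03}, but
  admitting double crossovers already gives the maximal one. Let $n=2m$
  and $\cF=\{F_1,\dots,F_m\}$ with $F_j=\{j,n+1-j\}$. Assign the rate
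  $1$ to the single crossover between $m$ and $m+1$, and to each double
  crossover that cuts out $\{j+1,\dots,n-j\}$, where $1\leqslant j<m$.
  A union of $k$ consecutive sets $F_j$ then has decay rate $k$. The
  partitioning process can reach $\cF$ along $(m-1)!$ paths, each made of
  $m-1$ jumps of rate $1$ between states of decay rate $m$. Hence,
  $a_t(\cF)=t^{m-1}\ee^{-mt}$. \exend
\end{remark}

\section{The singular cases}\label{sec:singular}

Let us call $\varrho$ \emph{singular} if the equivalent properties in
Theorem~\ref{thm:jordan}(3) fail, so that no formula of type
\eqref{eq:old} can hold. For a composite core $\cF$, consider the
rational function
\begin{equation}\label{eq:nu}
  \nu_{\cF} \, := \sum_{T\text{ hierarchy on }\cF}w(T)
  \prod_{\cG\in T\setminus\{\cF\}}\frac{1}{\varDelta(\cG)}
\end{equation}
of the rates. If no proper subfamily of $\cF$ is resonant,
Eqs.~\eqref{eq:wq} and \eqref{eq:p} give
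$p_{\cF}=\nu_{\cF}/\varDelta(\cF)$ for $\varDelta(\cF)\ne0$, and
$p_{\cF}=\nu_{\cF}\,t$ for $\varDelta(\cF)=0$.

\begin{theorem}\label{thm:planes}
  In either of the cones $\KK$ and $\KK_2$, the composite cores $\cF$
  define $B(n)-2^n+n$ distinct hyperplane sections
  $\{\varDelta(\cF)=0\}$. Every singular rate vector lies in one of
  them, and Lebesgue-almost every point of each of them is singular.
  Their union is thus the closure of the set of singular rates.
\end{theorem}

\begin{proof}
  Among the $B(n)$ cores, one is empty and $2^n-n-1$ have a single
  member. By Lemma~\ref{lem:distinct}, the others define distinct
  hyperplanes in the linear span of the cone, all of which meet its
  relative interior. Outside of them, all mode polynomials are constant
  by Eq.~\eqref{eq:deg}.

  At almost every point of the hyperplane of $\cF$, no other core is
  resonant, so $p_{\cF}=\nu_{\cF}\,t$. By Theorem~\ref{thm:sharp}(2) with
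  $T=\{\cF\}$, the rational function $\nu_{\cF}$ is defined and non-zero
  at some point of this hyperplane, and hence at almost every point of
  it.
\end{proof}

\begin{remark}
  The recursion in \cite{BBS} divides by $\psi(U)-\psi(\cB)$ for all
  $U$ and all $\cB\in\PP(U)\setminus\{\pmax\}$.
  Theorem~\ref{thm:planes} shows that only the partitions $\cB$ without
  singletons matter. For $n=5$, say, the hyperplane
  $\psi(S)=\psi(\{1,2\})+\psi(\{3,4\})$ meets the interior of $\KK$,
  and differs from all resonance hyperplanes by Lemma~\ref{lem:coord}.
  So, the recursion breaks down on it, although $Q$ is diagonalisable at
  almost all of its points. The correspondence between degeneracy and
  non-diagonalisability described in \cite[Sec.~1]{BB16} has to be
  qualified accordingly. \exend
\end{remark}

It is natural to ask whether `almost every' can be replaced by `every'
when the rates are positive. The terms in Eq.~\eqref{eq:nu} can have
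both signs as soon as $|\cF|\geqslant3$. For three members, they still
never cancel at a resonance.

\begin{lemma}\label{lem:three}
  Let $\varrho\in\KK$ be positive on $\PP_2(S)$. If
  $\cF=\{F_1,F_2,F_3\}$ is resonant, while none of its proper
  subfamilies is, then $\nu_{\cF}\ne0$.
\end{lemma}

\begin{proof}
  For $\{i,j,k\}=\{1,2,3\}$, put
  \[
    u_k=\varrho[\{F_i\cup F_j,F_k\}],\qquad
    r_k=\varrho[\{F_i,F_j\}],\qquad
    \varDelta_k=\varDelta(\{F_i,F_j\}),
  \]
  and let $\kappa_k$ be the total rate of the partitions that split both
  $F_i$ and $F_j$. Further, let $u_0=\varrho[\cF]$, and let $\kappa_0$ be
  the total rate of the partitions that split all three members. For
  $k\in\{1,2,3\}$, we then have $u_k>0$,
  $\kappa_k\geqslant\kappa_0>0$ and $r_k\geqslant u_0+u_i+u_j$. By
  Eq.~\eqref{eq:coeff}, $\varDelta_k=r_k-\kappa_k$, and the resonance of
  $\cF$ means
  \[
    u_0+u_1+u_2+u_3 \, = \, \kappa_1+\kappa_2+\kappa_3-\kappa_0.
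  \]
  Moreover, $\nu_{\cF}=u_0+\sum_{k=1}^{3}u_kr_k/\varDelta_k$, which is
  positive if all $\varDelta_k$ are.

  Otherwise, we may assume $\varDelta_3<0$. The number
  $z:=u_3+\varDelta_3$ then satisfies
  \[
    u_3 \, > \, z \, \geqslant \, u_0+u_1+u_2+u_3-\kappa_3 \, = \,
    \kappa_1+\kappa_2-\kappa_0 \, \geqslant \,
    \max(\kappa_1,\kappa_2) \, > \, 0.
  \]
  Hence, $s:=u_3/|\varDelta_3|=(1-z/u_3)^{-1}>1$. For $k\in\{1,2\}$, we
  have $r_k>u_3$, and thus
  $\varDelta_k/r_k=1-\kappa_k/r_k>1-z/u_3=1/s$. Since
  $u_3r_3/\varDelta_3=-s\,r_3$, we conclude that
  $\nu_{\cF}<s\,(u_0+u_1+u_2-r_3)\leqslant0$.
\end{proof}

With four members, which requires eight sites, the situation changes.

\begin{theorem}\label{thm:seven}
  For $n\leqslant7$, a rate vector $\varrho\in\KK$ that is positive on
  $\PP_2(S)$ is singular if and only if some core is resonant. For every
  $n\geqslant8$, there are two strictly positive vectors in $\KK$ with
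  the same decay rates, exactly one of which is singular.
\end{theorem}

\begin{proof}
  Singularity requires a resonance by Theorem~\ref{thm:planes}.
  Conversely, let $n\leqslant7$, and let $\cF$ be a resonant core with
  the least number of members. This number is $2$ or $3$, and
  $\deg p_{\cF}=1$ by Remark~\ref{rem:two} or Lemma~\ref{lem:three},
  respectively.

  Now, let $n\geqslant8$. It suffices to find a strictly positive,
  non-singular $\varrho$ with a resonant core, because
  Theorem~\ref{thm:sharp}(1) then provides the singular partner. With
  $F_j=\{2j-1,2j\}$, put
  \[
    \cF=\{F_1,F_2,F_3,F_4\},\qquad \cG=\{F_1,F_2,F_3\},\qquad
    \cG'=\{F_1,F_2,F_4\},
  \]
  and abbreviate $x=\varDelta(\cG)$ and $y=\varDelta(\cG')$. Let $Z$ be
  the hyperplane $\varDelta(\cF)=0$, and let $L\subset Z$ be given by
  $x=y=0$. Assign the rates $1,1,2,2$ to the partitions
  $\{F_j,S\setminus F_j\}$ with $j=1,2,3,4$, and the rate $2$ to one
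  partition that splits all $F_j$. By Eq.~\eqref{eq:coeff}, this defines
  a point of $L$. The forms $x$, $y$ and $\varDelta(\cF)$ are linearly
  independent on the three rates with $j\in\{1,3,4\}$. The perturbation
  argument from the proof of Theorem~\ref{thm:sharp} thus shows that $L$
  meets the interior of $\KK$. Choose $\varrho^{*}$ in this intersection,
  outside all resonance hyperplanes that do not contain $L$.

  If a core $\cE$ is resonant at $\varrho^{*}$, we have
  $\varDelta(\cE)=ax+by+c\,\varDelta(\cF)$ as linear forms, with real
  $a,b,c$. Compare both sides in the coordinates of
  Lemma~\ref{lem:coord}. The sets $U$ for which $\psi(U)$ occurs in
  $\varDelta(\cE)$ are pairwise nested or disjoint, whereas $\supp\cG$
  and $\supp\cG'$ are not. This forces $ab=0$, while $a=b=0$ implies
  $\cE=\cF$ by Lemma~\ref{lem:distinct}. Consequently, at all points of
  $Z$ near $\varrho^{*}$ with $xy\ne0$, the only resonant core is $\cF$.
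  The same comparison, applied to $\psi(\supp\cE)$, shows that $\cF$,
  $\cG$ and $\cG'$ are the only subfamilies of $\cF$ that are resonant
  at $\varrho^{*}$.

  No hierarchy contains both $\cG$ and $\cG'$, so Eq.~\eqref{eq:nu} takes
  the form
  \[
    \nu_{\cF} \, = \, \frac{\alpha}{x}+\frac{\beta}{y}+\gamma,
    \qquad
    \alpha=\varrho[\{\supp\cG,F_4\}]\,\nu_{\cG},\quad
    \beta=\varrho[\{\supp\cG',F_3\}]\,\nu_{\cG'},
  \]
  where $\alpha$, $\beta$ and $\gamma$ are continuous near
  $\varrho^{*}$. By Lemma~\ref{lem:three}, $\alpha$ and $\beta$ do not
  vanish at $\varrho^{*}$. Take a two-dimensional affine plane in $Z$
  through $\varrho^{*}$ on which $(x,y)$ are coordinates. In it, consider
  a small open quarter circle around $\varrho^{*}$, in the quadrant where
  $\alpha/x>0>\beta/y$. Along this arc, $\nu_{\cF}$ is continuous, and
  tends to $+\infty$ at one end and to $-\infty$ at the other. So, it
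  has a zero. At this point, $p_{\cF}=0$, and no other core is resonant.
  By Eq.~\eqref{eq:rec} and induction, all mode polynomials are then
  constant.
\end{proof}

For eight or more sites, a criterion in terms of the decay rates alone
is therefore impossible, and one has to evaluate the mode polynomials
as in Theorem~\ref{thm:jordan}.

\section{Generic and linear cases: Further properties}
\label{sec:further}

Theorem~\ref{thm:main} also adds to our knowledge of the generic case.
At the end of \cite[Sec.~8]{BBS}, a direct way to compute the inverse
$\eta$ of the matrix $\theta$ is asked for. The answer only involves the
diagonal entries of $\theta$, which were examined in \cite{BSh}.

\begin{coro}\label{coro:eta}
  Let the decay rates $\psi(\cB)$ with $\cB\in\PP(S)$ be distinct. Then,
  the coefficients in Eq.~\eqref{eq:old} are
  $\theta(\cA,\cB)=g(\cA,\cB)\,p_{\cB^{\circ}}$, where
  \[
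    p_{\cF} \, = \sum_{T\text{ \rm hierarchy on }\cF}\;
    \prod_{\cG\in T}\frac{\varrho[\cG/T]}{\varDelta(\cG)}
  \]
  for composite $\cF$. The matrix $\theta$ is invertible if and only if
  none of these numbers is zero. In this case, for $\cB\preccurlyeq\cA$
  and $\cF=\cB^{\circ}$, one has
  \[
    \eta(\cB,\cA) \, = \, \frac{1}{p_{\cF}}\prod_{A\in\cA}p_{\cF_A}.
  \]
\end{coro}

\begin{proof}
  No core $\cF$ is resonant, since the partitions with cores $\cF$ and
  $\{\supp\cF\}$ would otherwise have the same decay rate. Thus,
  $q_T=\prod_{\cG\in T}\varDelta(\cG)^{-1}$. Comparing
  Theorem~\ref{thm:main} with Eq.~\eqref{eq:old} gives $\theta$, and the
  remaining claims follow from $g^{-1}=h$.
\end{proof}

\begin{remark}
  The invertibility of $\theta$ does not follow from the positivity of
  the rates, contrary to \cite[Prop.~8(3)]{BBS}. Let $n=6$, and let $\cF$
  consist of three disjoint pairs $F_j$. Give the rates $1,1,u$ to the
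  partitions $\{F_j,S\setminus F_j\}$, and the rate $c$ to one partition
  that splits all three pairs. Then,
  \[
    \nu_{\cF} \, = \, \frac{2(1+u)}{1+u-c}+\frac{2u}{2-c}.
  \]
  Near $(u,c)=(2,\frac{12}{5})$, this vanishes for
  $c=(u+1)(u+2)/(2u+1)$, and $\partial\nu_{\cF}/\partial c>0$. Near this
  point of $\RR^{\PP(S)\setminus\{\pmax\}}$, the zero set of $\nu_{\cF}$
  is thus a graph, with $c$ an analytic and non-affine function of the
  other rates. Any hyperplane meets this graph in a nowhere dense subset.
  By Lemma~\ref{lem:coord}, each coincidence of two decay rates defines a
  hyperplane. So, the graph contains strictly positive rate vectors with
  distinct decay rates, and $\theta(\cF,\cF)=p_{\cF}=0$ for them. \exend
\end{remark}

The simplest conceivable solution is that of \cite[Sec.~4]{BBS}, which
results from a linearity assumption. With
$\chi(\cA):=\sum_{\tau\not\succcurlyeq\cA}\varrho(\tau)$, it is obtained
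by M\"obius inversion from
\begin{equation}\label{eq:lin}
  \sum_{\cC\succcurlyeq\cA}a_t(\cC) \, = \, \ee^{-\chi(\cA)t}
  \qquad\text{for all $\cA\in\PP(S)$ and $t\geqslant0$}.
\end{equation}
This is known to be correct for $n\leqslant3$ and for single crossovers.
Its precise range of validity is as follows.

\begin{prop}
  Eq.~\eqref{eq:lin} holds if and only if, for any two partitions
  $\sigma$ and $\tau$ of positive rate, $\tau$ splits at most one part of
  $\sigma$.
\end{prop}

\begin{proof}
  Fix $\cA$, and denote the left-hand side of Eq.~\eqref{eq:lin} by
  $G_t$, so $G_0=1$. For $\cC\succcurlyeq\cA$, let $N(\tau,\cC)$ be the
  number of parts of $\cC$ that contain a part of $\cA$ split by $\tau$.
  From the state $\cC$, the partitioning process leaves the interval
  $[\cA,\pmax]$ at rate $\sum_\tau\varrho(\tau)N(\tau,\cC)$, and it never
  returns. Since $N(\tau,\cC)\geqslant1$ is equivalent to
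  $\tau\not\succcurlyeq\cA$, we get
  \[
    \dot{G}_t+\chi(\cA)\,G_t \, = \, -\sum_{\cC\succcurlyeq\cA}a_t(\cC)
    \sum_{\tau}\varrho(\tau)\max\bigl(N(\tau,\cC)-1,0\bigr).
  \]
  If the condition fails for $\sigma$ and $\tau$, the term with
  $\cA=\cC=\sigma$ makes the right-hand side negative for $t>0$.
  Conversely, if $a_t(\cC)>0$, any two parts of $\cC$ were separated by
  some jump, and so lie in different parts of some $\sigma$ of positive
  rate. Under the condition, no $\tau$ of positive rate splits both of
  them, and the right-hand side vanishes.
\end{proof}

For two parents, the condition says that the partitions of positive
rate are pairwise compatible. By Buneman's theorem \cite{Bun}, this means
that they are induced by the edges of a tree on whose vertices the
sites are placed. Single crossovers correspond to a path.

\section*{Appendix}

The degenerate cases in discrete time, which are excluded in
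\cite{Lyu,Daw}, can be handled in the same way. Let $r$ be a probability
vector on $\PP(S)$ with $r(\pmax)>0$, and consider
$\omega_{t+1}=\sum_{\cA}r(\cA)R_{\cA}(\omega_t)$ for $t\in\NN_0$. By
\cite[Sec.~6]{BB16}, one has
$\omega_t=\sum_{\cA}a_t(\cA)R_{\cA}(\omega_0)$ with
$a_t(\cA)=(M^t)_{\pmax\,\cA}$, where
$M_{\cC\cA}=\prod_{C\in\cC}r^C(\cA|_C)$ for $\cA\preccurlyeq\cC$, and
$M_{\cC\cA}=0$ otherwise. Matrices of this form are closed under
multiplication \cite[Sec.~3.1]{BBSu}, so
$(M^t)_{\cC\cA}=\prod_{C\in\cC}a^C_t(\cA|_C)$ for $\cA\preccurlyeq\cC$.

Put $\varLambda(U)=r^U(\pmax)>0$ and
$\varLambda(\cF)=\prod_{F\in\cF}\varLambda(F)$. Let $p_{\cF}=1$ for
$|\cF|\leqslant1$. For a composite core $\cF$ with support $U$, define
$f_{\cF}$ as in Eq.~\eqref{eq:rec}, with $r$ in place of $\varrho$, and
let $p_{\cF}$ be the polynomial solution of
\[
  \varLambda(\cF)\,p_{\cF}(t+1)-\varLambda(U)\,p_{\cF}(t)
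  \, = \, f_{\cF}(t).
\]
It is unique, and of the same degree as $f_{\cF}$, if
$\varLambda(\cF)\ne\varLambda(U)$. Otherwise, we fix it by
$p_{\cF}(0)=0$, and the degree increases by one. Define $h$ and $g$ by
Eqs.~\eqref{eq:h} and \eqref{eq:g}.

\begin{coro}
  In discrete time, one has
  $a_t(\cA)=\sum_{\cB\succcurlyeq\cA}g(\cA,\cB)\,p_{\cB^{\circ}}(t)\,
  \varLambda(\cB)^t$. The Jordan blocks of $M$ have size at most
  $\lfloor n/2\rfloor$, and this bound is attained for every
  $n\geqslant2$.
\end{coro}

\begin{proof}
  Let $|U|\geqslant2$. The row of $M^{t+1}=MM^t$ that belongs to the
  partition with core $\{U\}$ reads
  \[
    a^U_{t+1}(\cA) \, = \, \varLambda(U)\,a^U_t(\cA) \, +
    \sum_{\cC:\,\cA\preccurlyeq\cC\prec\pmax}r^U(\cC)
    \prod_{C\in\cC}a^C_t(\cA|_C).
  \]
  With this in place of Eq.~\eqref{eq:marg}, the induction in the proof
  of Proposition~\ref{prop:mode} gives
  $b_{t+1}(\cF)=\varLambda(U)\,b_t(\cF)+f_{\cF}(t)\,\varLambda(\cF)^t$
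  and $b_0(\cF)=p_{\cF}(0)$. Hence,
  $b_t(\cF)=p_{\cF}(t)\,\varLambda(\cF)^t$, and the formula follows by
  inverting $h$.

  Inductively, $\deg p_{\cF}\leqslant|\cF|-1$ for $\cF\ne\varnothing$. As
  in Eq.~\eqref{eq:vec}, $\varLambda(\cB)^{-t}M^tv_{\cB}$ is then a
  polynomial in $t$ of degree less than $m=\lfloor n/2\rfloor$. Taking
  $m$ differences gives $(M-\varLambda(\cB))^m v_{\cB}=0$. Finally, by
  Proposition~\ref{prop:known}, each $\ee^{Q}$ is a matrix of the form
  $M$. It has the same Jordan block sizes as $Q$, so the bound is attained
  by Theorem~\ref{thm:sharp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB16}
E.~Baake and M.~Baake,
Haldane linearisation done right: Solving the nonlinear recombination
equation the easy way,
\textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{36} (2016) 6645--6656;
arXiv:1606.05175.

\bibitem{BB21}
E.~Baake and M.~Baake,
Ancestral lines under recombination,
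in \textit{Probabilistic Structures in Evolution}, EMS Press, Berlin
(2021); arXiv:2002.08658.

\bibitem{BBS}
E.~Baake, M.~Baake and M.~Salamat,
The general recombination equation in continuous time and its solution,
\textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{36} (2016) 63--95;
quoted from arXiv:1409.1378.

\bibitem{BBSu}
E.~Baake, M.~Baake and J.~Sumner,
Recombination in discrete and continuous time from the viewpoint of
Markov embedding, preprint (2026), arXiv:2609.04849.

\bibitem{BE}
E.~Baake and M.~Esser,
Fragmentation process, pruning poset for rooted forests, and M\"obius
inversion, arXiv:1702.03173.

\bibitem{BB03}
M.~Baake and E.~Baake,
An exactly solved model for mutation, recombination and selection,
\textit{Canad.\ J.\ Math.} \textbf{55} (2003) 3--41, and \textbf{60}
(2008) 264--265 (erratum).

\bibitem{BSh}
M.~Baake and E.~Shamsara,
The recombination equation for interval partitions,
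\textit{Monatsh.\ Math.} \textbf{182} (2017) 243--269; arXiv:1508.04985.

\bibitem{BT}
N.H.~Barton and M.~Turelli,
Natural and sexual selection on many loci,
\textit{Genetics} \textbf{127} (1991) 229--255.

\bibitem{Ben}
J.H.~Bennett,
On the theory of random mating,
\textit{Ann.\ Hum.\ Genet.} \textbf{18} (1954) 311--317.

\bibitem{Bun}
P.~Buneman,
The recovery of trees from measures of dissimilarity,
in \textit{Mathematics in the Archaeological and Historical Sciences},
Edinburgh University Press, Edinburgh (1971), pp.~387--395.

\bibitem{Daw}
K.J.~Dawson,
The evolution of a population under recombination: How to linearise the
dynamics, \textit{Linear Algebra Appl.} \textbf{348} (2002) 115--137.

\bibitem{FMS}
F.~Fauvet, F.~Menous and D.~Sauzin,
Explicit linearization of multi-dimensional germs and vector fields
through Ecalle's tree expansions, preprint (2025), arXiv:2507.13216.

\bibitem{Gei}
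H.~Geiringer,
On the probability theory of linkage in Mendelian heredity,
\textit{Ann.\ Math.\ Stat.} \textbf{15} (1944) 25--57.

\bibitem{LM}
I.~Letter and S.~Mart\'{\i}nez,
A probabilistic analysis of a continuous-time evolution in
recombination, preprint (2018), arXiv:1810.07238.

\bibitem{Lyu}
Y.I.~Lyubich,
\textit{Mathematical Structures in Population Genetics},
Springer, Berlin (1992).

\end{thebibliography}

\end{document}
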